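# Wiener's lemma along polynomial and prime return times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuny, Eisner and Farkas proved Wiener's lemma along the values of a polynomial at the integers and at the primes. We prove it when the argument is further restricted to the return times $\{n:T^{P(n)}\omega\in A\}$ of a typical polynomial orbit. This contains their theorem and closes the gap recorded in the abstract of their paper. The main step is a Wiener–Wintner theorem, with arbitrary polynomial phases, along $P(n)$ and along $P(p)$ with $p$ prime.

## 1. Results

Write $e(t)=e^{2\pi it}$ and $[N]=\{1,\dots,N\}$, and let $\mathbb E$ denote an average. Let $\mathbb D$ be either $\mathbb N$ or the set of primes. A *system* $(X,\mu,T)$ is an ergodic invertible measure-preserving transformation of a standard probability space.

For non-constant $Q\in\mathbb Z[n]$ put $c_Q(\theta)=\lim_N\mathbb E_{n\in\mathbb D\cap[N]}e(\theta Q(n))$. This vanishes for irrational $\theta$ (Weyl, Vinogradov, Rhin). For $\theta=b/q$ it is the mean of $e(bQ(r)/q)$ over the residues, respectively the reduced residues, modulo $q$. The main theorem of [CEF] is the formula
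$$\lim_{N\to\infty}\mathbb E_{n\in\mathbb D\cap[N]}|\hat\sigma(Q(n))|^2=\sum_{a,b\text{ atoms}}c_Q(a-b)\,\sigma\{a\}\overline{\sigma\{b\}}$$
for measures $\sigma$ on $\mathbb R/\mathbb Z$, where $\hat\sigma(m)=\int e(mt)\,d\sigma(t)$. It is the case $A=X$ of our first result.

**Theorem A.** *Let $(X,\mu,T)$ be a system, $A\subset X$ measurable, and $P\in\mathbb Z[n]$ non-constant. For almost every $\omega$, the set*
$$\{n_1<n_2<\cdots\}=\{n\in\mathbb D:T^{P(n)}\omega\in A\}$$
*has a density relative to $\mathbb D$. If this density is positive, the following hold for every non-constant $Q\in\mathbb Z[n]$.*

1. *The limit $c_{Q,\omega}(\theta)=\lim_N\mathbb E_{j\le N}e(\theta Q(n_j))$ exists for every $\theta$ and vanishes outside a countable set. For every complex measure $\sigma$,*
$$\lim_{N\to\infty}\mathbb E_{j\le N}|\hat\sigma(Q(n_j))|^2=\sum_{a,b\text{ atoms}}c_{Q,\omega}(a-b)\,\sigma\{a\}\overline{\sigma\{b\}}.$$
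2. *Suppose that $T$ is weakly mixing, or that $T$ is totally ergodic and $Q\notin\mathbb QP+\mathbb Q$. Then $c_{Q,\omega}=c_Q$.*

*If $T$ is totally ergodic, the density equals $\mu(A)$ almost everywhere.*

**Theorem B.** *Let $(X,\mu,T)$ be a system, $P\in\mathbb Z[n]$ non-constant, and $f\in L^{1+\varepsilon}(\mu)$ for some $\varepsilon>0$. Put*
$$W_N(\Theta,\omega)=\mathbb E_{n\in\mathbb D\cap[N]}\,e(\Theta(n))f(T^{P(n)}\omega).$$

1. *For almost every $\omega$, the sequence $W_N(\Theta,\omega)$ converges for all $\Theta\in\mathbb R[n]$.*
2. *For each $k$ there is $s=s(P,k)$ with the following property. If $f$ has zero conditional expectation on the Host–Kra factor $\mathcal Z_s$, then $\sup_{\deg\Theta\le k}|W_N(\Theta,\omega)|\to0$ almost everywhere.*
3. *If $Q\in\mathbb Z[n]\setminus(\mathbb QP+\mathbb Q)$, then for almost every $\omega$ we have $W_N(\theta Q,\omega)\to0$ for all irrational $\theta$.*

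Theorem B fails for $f\in L^1$, even without phases [BM, LaV]. The condition on $Q$ in A(2) and B(3) is also necessary. To see this, take the rotation by an irrational $\alpha$, the set $A=[0,1/2)$, and $\theta$ such that $\theta Q-\alpha P$ is constant.

### Previous results and what is new

For $\mathbb D=\mathbb N$ and linear $P$, the Wiener–Wintner theorem with polynomial phases is due to Lesigne [Les], with a uniform version by Frantzikinakis [Fr]. For non-linear $P$, Eisner and Krause [EK] treat $e(n\theta)f(T^{P(n)}\omega)$ for each fixed $\theta$, and uniformly over certain classes of badly approximable $\theta$.

The case $\mathbb D=\mathbb N$, $Q(n)=n$, $\deg P\ge2$ of A(2) is asserted in [CEF]. A note added to that paper reports a gap found by Lesigne and Wierdl, and describes the required Wiener–Wintner theorem as out of reach. Theorem A proves the assertion.

The strongest later results that I know are the following.

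* Fornal, Fragkos, Krause, Lacey, Mousavi and Sun [F+] proved B(1) for the primes with $P(n)=n$ and linear $\Theta$. See also the weighted theory in [FK].
* Kosz, Mirek, Peluse, Wan and Wright [K+] proved variational estimates for multilinear averages along polynomials of *distinct* degrees; see [MWW] for primes. By linearising the supremum, one can extract from [K+] the case of B(1) where $\mathbb D=\mathbb N$ and $\Theta$ has no term of degree $\deg P$.

Theorem B has no restriction on degrees. In particular it covers the resonant averages
$$\mathbb E_{n\le N}\,e(\theta n^2)f(T^{n^2}\omega),\qquad \mathbb E_{p\le N}\,e(\theta p^2)f(T^{p^2}\omega)$$
simultaneously for all $\theta$. To my knowledge even these cases are new. We do not treat the twist $e(j\theta)f(T^{p_j}\omega)$ by the *index* of a prime, which is also mentioned in [CEF].

### Method

Section 3 shows that few phases matter at any one scale. It combines dual functions with nilsequences, following [PSS] and [KKL2]. Section 4 proves an estimate for the supremum over these phases that is as strong as the $L^2$ estimate for a single phase. It uses the Halász–Montgomery large values argument and the $W$-trick of Green and Tao. Section 5 dominates each scale by an average of a much smaller scale. There we group primes into blocks, in the spirit of Ionescu and Wainger [IW].

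## 2. Preliminaries

Replacing $f$ by $T^{P(0)}f$, and $T$ by $T^{-1}$ if necessary, we assume that $P(0)=0$ and that $P$ has degree $d$ and leading coefficient $c_P>0$. Until Section 6, assume $|f|\le1$. Fix $k\ge1$. A *phase* is a real polynomial of degree less than $d(k+1)$. Implied constants may depend on $P$ and $k$.

Let $\ell$ be a large parameter, $N\ge2^\ell$, and $L=N^d$. A quantity is *tame* if it is at most $\exp((\log\ell)^{O(1)})$. The exponent may depend on those of previously chosen tame quantities. A quantity is *negligible*, written $\mathrm{negl}$, if it is $O(\exp(-\ell^c))$ for a constant $c>0$. A tame multiple of a negligible quantity is negligible.

### Major polynomials

Let $\mathcal V$ be the real span of the polynomials $n^iP(n)^j$ with $1\le i<d$ and $0\le j\le k$. Every phase is uniquely of the form $R+\phi\circ P$ with $R\in\mathcal V$ and $\deg\phi\le k$.

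Call a polynomial $\sum\alpha_in^i$ of bounded degree *major at scale $N$* if there is a tame positive integer $q$ such that $N^i\|q\alpha_i\|_{\mathbb R/\mathbb Z}$ is tame for all $i\ge1$. This property is preserved by integer shifts of size $O(N)$. By Weyl's inequality [GT, §4], if $|\mathbb E_{n\le N}e(\sum\alpha_in^i)|\ge\rho$, then some $q\ll\rho^{-O(1)}$ satisfies $N^i\|q\alpha_i\|\ll\rho^{-O(1)}$ for all $i\ge1$.

The coordinate of $n^iP^j$ in a polynomial is a fixed rational combination of its coefficients of degree at least $i+dj$. Hence, for $\phi$ of any bounded degree,
$$R+\phi\circ P\text{ major at scale }N\ \Longrightarrow\ R\text{ major at scale }N\text{ and }\phi\text{ major at scale }L.\tag{1}$$

For tame $M$, let $\mathfrak M_N(M)$ consist of those $R\in\mathcal V$ for which there is $R_0\in\mathcal V$ such that

* the coordinates of $R_0$ are rational, with least common denominator $r(R)\le M$, and
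* $|(R-R_0)'|\le M/N$ on $[0,N]$.

Such an $R_0$ is unique. A major $R\in\mathcal V$ lies in $\mathfrak M_N(M)$ for some tame $M$.

### Weights

We write $\Delta_h\beta(n)=\beta(n)\overline{\beta(n+h)}$. For $\beta$ supported on $[N]$, put $\|\beta\|_{U^s[N]}^{2^s}=N^{-s-1}\sum_{n,h_1,\dots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}\beta(n)$.

**Lemma 1.** *There is $s=O(1)$ such that every $\beta:[N]\to\mathbb C$ satisfies*
$$\Big\|\sup_{\Theta\text{ phase}}\big|\mathbb E_{n\le N}\beta(n)e(\Theta(n))T^{P(n)}f\big|\Big\|_2\ll\|\beta\|_{U^s[N]}.$$

*Proof.* For $m$ integer polynomials $p_i$ of degree at most $d$ and $1$-bounded $f_i$, we have
$$\Big\|\mathbb E_{n\le N}\beta(n)\prod_iT^{p_i(n)}f_i\Big\|_2\ll_{d,m}\|\beta\|_{U^{s(d,m)}[N]}.$$
This is Bergelson's PET induction, as used in [FHK]. Discard the constant $p_i$; if none remain, the bound is trivial. Otherwise let $p_1$ have least degree. The square of the norm is at most $N^{-1}\sum_{|h|<N}$ of norms of the same kind, with weight $\Delta_h\beta$ and polynomials $p_i(n)-p_1(n)$, $p_i(n+h)-p_1(n)$. For every $h$, this family has one fewer distinct leading coefficient in degree $\deg p_1$, and equally many in each higher degree. Induction and Hölder's inequality give the bound.

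Now put $t=d(k+1)$. The supremum in the lemma is $O(\|\beta(n)f(T^{P(n)}\omega)\|_{U^t[N]})$. Raise it to the power $2^t$ and integrate in $\omega$. Apply the bound above for each fixed $(h_1,\dots,h_t)$, and then Hölder's inequality. ∎

If $\mathbb D=\mathbb N$, put $\Lambda=\lambda_p=1$. For the primes, let $\Lambda$ be the von Mangoldt function, and put $\lambda_p(n)=\frac p{p-1}1_{p\nmid n}$ for $p\le y:=\ell^{C_0}$ and $\lambda_p=1$ for $p>y$. Let $\lambda=\prod_p\lambda_p$ and $\lambda^{(q)}=\prod_{p\nmid q}\lambda_p$.

For $y\le\exp((\log N)^{1/10})$ and every $C$, one has
$$\|\Lambda-\lambda\|_{U^s[N]}\ll_{s,C}y^{-c_s}+(\log N)^{-C}.$$
This is Leng's uniformity estimate [Le] combined with the stability of the Cramér model; see [KMTT, §§3–4]. Choosing $C_0$ large, we obtain from Lemma 1
$$\Big\|\sup_\Theta\big|\mathbb E_{n\le N}(\Lambda-\lambda)(n)e(\Theta(n))T^{P(n)}f\big|\Big\|_2\ll\ell^{-10}\qquad(N\ge2^\ell).\tag{2}$$

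Let $J$ be a progression of step $q$ and length at least $2^{\ell/10}$, and let $m\le\sqrt\ell$. By the Bonferroni inequalities, $\lambda^{(q)}$ is approximated in mean on $J$, with error
$$O\big(\ell\,((\log\ell)^m/m!+y^m/|J|)\big),$$
by a combination of the functions $1_{b\mid n}$ with $b\le y^m$ and $(b,q)=1$. The coefficients have total size at most $\ell y^m$. We use this in two ways.

* **(S1)** With $m=(\log\ell)^{O(1)}$, we obtain any prescribed accuracy $1/\text{tame}$ with tame coefficients and moduli.
* **(S2)** With $m=\lfloor\sqrt\ell\rfloor$, the error is negligible, and the coefficients and moduli are $N^{o(1)}$. Comparison with a full period gives $\mathbb E_J\lambda^{(q)}=1+\mathrm{negl}$.

### The averages

Put $\mathsf k_{N,R}=\mathbb E_{n\le N}\lambda(n)e(R(n))\delta_{P(n)}$. For finitely supported $\nu$ and $F:\mathbb Z\to\mathbb C$, define
$$\mathsf A_N^\nu(R,\phi)F(x)=\sum_m(\mathsf k_{N,R}*\nu)(m-x)\,e(\phi(m))F(m),$$
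$$\mathsf A_N^\nu(R,\phi)f(\omega)=\sum_m(\mathsf k_{N,R}*\nu)(m)\,e(\phi(m))f(T^m\omega).$$
We omit $\nu$ when $\nu=\delta_0$.

If $F(m)=f(T^m\omega)$, then $\mathsf A_N^\nu(R,\phi)f(T^x\omega)=\mathsf A_N^\nu(R,\phi(\cdot-x))F(x)$. So for suprema that range over all $\phi$, a bound on the proportion of exceptional $x\in[L]$, valid for all $1$-bounded $F$, gives the same bound on the measure of exceptional $\omega$. We call this *transference*.

## 3. Few phases matter

**Proposition 2.** *There is a tame $M$ such that the following holds for all $N\ge2^\ell$. Let $|F|\le1$, and let $\nu$ be supported on $[0,L]$ with $\|\nu\|_1\le\ell$. Suppose that $E\subset[L]$ and that*
$$|\mathsf A_N^\nu(R_x,\phi_x)F(x)|\ge\ell^{-3}\qquad(x\in E).$$
*After deleting at most $\ell^{-3}L$ points of $E$, all $R_x$ lie in $\mathfrak M_N(M)$, and $E$ splits into at most $M$ classes with the following property. If $x,x'$ are in the same class and $i\ge1$, the coefficient of $m^i$ in $\phi_x-\phi_{x'}$ is within $\ell^{-5}L^{-i}$ of an integer.*

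We use three external results. Call a nilsequence $\Psi(\mathsf g(m)\Gamma)$ on $G/\Gamma$ *tame* if it has bounded degree, dimension $(\log\ell)^{O(1)}$, and tame complexity and Lipschitz norm, in the conventions of [Le]. An average is *large* if its reciprocal is tame in absolute value.

**(I) Box norm control** [KKL1, Theorem 1.6]. Fix $\mathbf p_0=0,\mathbf p_1,\dots,\mathbf p_m\in\mathbb Z^3[n]$ of degree at most $d$, with non-constant differences and with $\deg(\mathbf p_m-\mathbf p_j)=d$ for $j<m$. Let $F_j$ be $1$-bounded and supported on a cube of side $O(L)$. Suppose that $L^{-3}\sum_{\mathbf x}\mathbb E_{n\le N}\prod_jF_j(\mathbf x+\mathbf p_j(n))$ is large. Then
$$L^{-3}\,\mathbb E_{h,h'\in[-L,L]^t}\sum_{\mathbf x}\Delta_{(h_1-h_1')v_1}\cdots\Delta_{(h_t-h_t')v_t}F_m(\mathbf x)$$
is large, where $t=O(1)$ and each $v_i$ is the leading coefficient of some $\mathbf p_m-\mathbf p_j$.

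**(II) The quasipolynomial inverse theorem** [LSS]. A bounded function on an interval with large normalised $U^s$ norm has large correlation with a tame nilsequence.

**(III) Efficient equidistribution** [Le, Theorem 4 and Lemma A.1]. Let a tame nilsequence have step $t$, and let $\Psi$ have a non-zero tame frequency $\xi$ on the last term $G_{(t)}$ of the lower central series. Suppose its average on $[N]$ is large. Then there are tame horizontal characters $\eta_i$, with tame $\|\eta_i\circ\mathsf g\|_{C^\infty[N]}$, such that $\xi$ kills all $t$-fold commutators of elements of $\bigcap\ker\eta_i$.

Moreover, any tame horizontal characters with tame smoothness norms give a factorisation $\mathsf g=\varepsilon\mathsf g'\gamma$. Here $\mathsf g'$ takes values in their joint kernel, $\varepsilon$ is smooth, and $\gamma$ is rational and periodic, all with tame bounds.

*Proof of Proposition 2.* It suffices to find, in any $E'\subset E$ with $|E'|\ge\ell^{-3}L$, one class of size $L/\text{tame}$ on which the $R_x$ are major. We can then remove classes one after another.

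By the triangle inequality, there are $h\in[0,L]$ and unimodular numbers $g(x)$ such that the function
$$D(m)=\sum_{x\in E'}g(x)\,\mathsf k_{N,R_x}(m-x-h)\,e(\phi_x(m))$$
satisfies $\sum DF\ge\ell^{-7}L$. Rename $x+h$ as $x$, and put $\Theta_x(n)=R_x(n)+\phi_x(x+P(n))$. The function $D$ is $O(1)$ and is supported on an interval of length $O(L)$. Therefore
$$\sum_xg(x)\,\mathbb E_{n\le N}\lambda(n)e(\Theta_x(n))\overline{D(x+P(n))}=\|D\|_2^2\gg\ell^{-14}L.$$

*Step 1: $D$ has a large Gowers norm.* Apply Cauchy–Schwarz in $n$. This removes $\lambda$ and duplicates $x$ into $x,x'$. By the identity $i!\,n^i=\sum_j(-1)^{i-j}\binom ij(u+jn)^i$, there are $1$-bounded $F_j$ such that
$$g(x)\overline{g(x')}e(\Theta_x(n)-\Theta_{x'}(n))=\prod_{0\le j<d(k+1)}F_j(x,x',u+jn)$$
for all $u$ and $n$. Average over $u\in[L]$. Apply (I), with last polynomial $(P,P,0)$ and last function a constant multiple of $\overline{D(x)}D(x')1_{[L]}(u)$.

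Each $v_i$ has the form $(c_P,c_P,*)$. So the large quantity in (I) is
$$\ll L^{-t-2}\sum_{h\in\mathbb Z^t}\Big|\sum_x\Delta_{h_1}\cdots\Delta_{h_t}D(x)\Big|^2.$$
Thus $D$ has large $U^{t+1}$ norm. By (II), it correlates with a tame nilsequence.

*Step 2: lowering the step.* Suppose that $L^{-1}\sum_mD(m)\Psi(\mathsf g(m)\Gamma)$ is large, for a tame nilsequence of step $t\ge2$. By vertical Fourier expansion we may assume that $\Psi$ has a tame frequency $\xi$ on $G_{(t)}$. If $\xi=0$, pass to $G/G_{(t)}$.

Otherwise, insert the definition of $D$ and expand $\lambda$ into linear phases by (S1). We find an $x$ and a phase $\Theta$ for which
$$\mathbb E_{n\le N}\,e(\Theta(n))\Psi(\mathsf g(x+P(n))\Gamma)$$
is large. Apply (III) on $G\times\mathbb R$. We obtain characters $(\eta_i,k_i)$ such that each $\eta_i(\mathsf g(x+P(n)))+k_i\Theta(n)$ is major at scale $N$.

If all $k_i$ vanish, put $\eta_i'=\eta_i$. If, say, $k_1\ne0$, put $\eta_i'=k_1\eta_i-k_i\eta_1$. In both cases $G'=\bigcap\ker\eta_i'$ is the projection to $G$ of the joint kernel of the $(\eta_i,k_i)$. Hence $\xi$ kills $G'_{(t)}$.

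The phase $\Theta$ has been eliminated, so by (1) each $\eta_i'\circ\mathsf g$ is major at scale $L$. After multiplying the $\eta_i'$ by tame integers, we can therefore factor $\mathsf g=\varepsilon\mathsf g'\gamma$ at scale $L$, with $\mathsf g'$ taking values in the normal subgroup $G'$.

Split the support of $D$ into tamely many progressions on which $\gamma\Gamma$ is constant and $\varepsilon$ is constant to a sufficiently fine tame accuracy. On one of them, $D$ has large correlation with
$$\Psi\big(\varepsilon_0\gamma_0\cdot\gamma_0^{-1}\mathsf g'(m)\gamma_0\Gamma\big).$$
This is a tame nilsequence on $G'/G'_{(t)}$, by the rationality bounds in [Le, Appendix B]. Finally, smooth the indicator of the progression and expand it into linear phases. We conclude that $D$ has large correlation with a tame nilsequence of step at most $t-1$.

*Step 3: conclusion.* After $O(1)$ iterations the group is abelian. Fourier expansion then gives a polynomial $\phi$ of bounded degree such that $L^{-1}\sum De(-\phi)$ is large. Hence
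$$\mathbb E_{n\le N}\lambda(n)\,e\big(R_x(n)+(\phi_x-\phi)(x+P(n))\big)$$
is large for $L/\text{tame}$ values of $x$. For these $x$, (S1), Weyl's inequality and (1) show that $R_x$ is major at scale $N$ and that $\phi_x-\phi$ is major at scale $L$.

Modulo $1$, the coefficient of $m^i$ in $\phi_x-\phi$ thus lies in one of tamely many intervals of length $\ell^{-5}L^{-i}$. The pigeonhole principle gives the required class. ∎

Fix this $M$ and write $\mathfrak M_N=\mathfrak M_N(M)$. By transference,
$$\mu\Big(\sup_{R\notin\mathfrak M_N,\ \phi}|\mathsf A_N(R,\phi)f|>\ell^{-3}\Big)\le\ell^{-3}.\tag{3}$$

## 4. A large values estimate

In this section $2^\ell\le N\le2^{16\ell}$. Put
$$w=\ell^{0.99},\qquad K=\lceil\ell^{0.005}\rceil.$$
Call $V=\prod_{p\in\Sigma}p^K$ *admissible* if $\Sigma$ is a set of at most $3w$ primes below $\ell^2$ that contains every prime up to $w$. Then $V=N^{o(1)}$. Every tame integer composed of primes in $\Sigma$ divides $V$.

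Fix an admissible $V$. Call an integer *rough* if it is coprime to $V$. Call $\xi\in\mathbb Q/\mathbb Z$ rough if its denominator is rough. Let $\mathcal G(\xi)$ be the mean of the periodic function $\lambda(n)e(\xi P(n))$, and write $\hat\nu(\xi)=\sum_m\nu(m)e(\xi m)$.

For rough $\xi$ of denominator $q$, the mean $\mathcal G(\xi)$ is a product of local factors of modulus at most $1$. The factor at $p$ is $O(p^{-1/2})$ if $p\,\|\,q$, by Weil's bound. It is $O(1/p)$ if $p^2\mid q$, because then only the roots of $P'$ modulo $p$ contribute. Thus
$$|\mathcal G(\xi)|^2\ll1/q\quad(q\text{ prime}),\qquad|\mathcal G(\xi)|^2\ll w^{-2}\quad(q\text{ composite}).\tag{4}$$

**Proposition 3.** *Let $w\le z\le\ell^{4/3}$ and $\ell^{-1/10}\le\rho\le1$. Let $S$ be either of the following functions.*

*(a) The supremum of $|\mathsf A_N^\nu(R,\phi)f|$ over all $\phi$ and all $R\in\mathfrak M_N$ with $r(R)\mid V$. Here $\nu$ is supported on $V^2\mathbb Z\cap[0,N^{d-1/2}]$, satisfies $\|\nu\|_1\le\ell^{1/20}$, and has $|\mathcal G(\xi)\hat\nu(\xi)|^2\ll1/z$ for all rough $\xi$ of denominator at most $N^{1/10}$.*

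*(b) The supremum of $|\mathsf A_N(R,\phi)f|$ over all $\phi$ and all $R\in\mathfrak M_N$ such that the distinct rough primes dividing $r(R)$ have product at least $z$.*

*Then $\mu(S>3\rho)\ll\rho^{-2}/z$.*

### 4.1. Cells

Let $H=\lfloor N^{1-1/(10d)}\rfloor$. A *cell* is a set $\{a+Vt:t\in[H]\}$ such that $N^{1-1/(20d)}\le a\le N$ and $p^K\nmid P'(a)$ for all $p\mid V$. The condition $p^K\mid P'(a)$ holds for a proportion $O(p^{-K/d})$ of residues, as one sees by factoring $P'$ over $\overline{\mathbb Q}_p$. So, with negligible error in $\ell^1$,
$$\mathbb E_{n\le N}\lambda(n)\delta_n=\sum_{\text{cells }C}\varpi_C\,\mathbb E_{n\in C}\lambda^{(V)}(n)\delta_n,\qquad\varpi_C\ge0,\quad\sum\varpi_C\le1.\tag{5}$$

Fix a cell $C$. Put
$$V_a=V\gcd(P'(a),V),\qquad P_a(t)=\frac{P(a+Vt)-P(a)}{V_a}\in\mathbb Z[t].$$
For $p\mid V$, the reduction of $P_a$ modulo $p$ has degree exactly $1$. Hence $P_a$ permutes the residues modulo every power of $p$.

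Let $I=P(a)+V_a[P_a(H)]$ and $\chi=1_I/|I|$. Then $|I|\ge N^{d-1/9}$ and $V_a|I|\ll L$.

For a $1$-bounded function $b$ of tame rough period $r$, put
$$\tau_b=\mathbb E_{n\in C}\lambda^{(V)}(n)b(n)\delta_{P(n)},\qquad\tau=\tau_1.$$
Let $\mathcal G_b(\xi)$ be the mean over $\mathbb Z$ of $\lambda^{(V)}b\,e(\xi P)$. Then $|\mathcal G_b|\le1$, and $\mathcal G_1=\mathcal G$ at rough $\xi$. Let $\Xi_Y$ be the set of rough $\xi$ of denominator at most $Y$.

**Lemma 4.** *For each $\theta$ there is a rough $\xi$, independent of $b$, such that*
$$\hat\tau_b(\theta)=\mathcal G_b(\xi)\hat\chi(\theta-\xi)+\mathrm{negl}.$$
*For tame $Y$, convolution with $\tau_b$ differs in $\ell^2$ operator norm by $O(r^2Y^{-1/(2d)})$ from convolution with*
$$\chi(m)\sum_{\xi\in\Xi_Y}\mathcal G_b(\xi)e(-\xi m).$$

*Proof.* Consider the disjoint arcs $V_a\theta=\xi'+\beta$, where $\xi'$ has denominator $q\le N^{1/10}$ and $|\beta|\le N^{1/4-d}$.

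Suppose $|\hat\tau_b(\theta)|\ge\exp(-\ell^{1/3})$. By (S2), the function $e(V_a\theta P_a(t))$ has mean of modulus at least $N^{-o(1)}$ on a residue class in $[H]$ to a modulus $N^{o(1)}$. The leading coefficient of $P_a$ is $N^{o(1)}$. Weyl's inequality therefore gives $\|qV_a\theta\|\le N^{o(1)}H^{-d}$ for some $q=N^{o(1)}$. So $\hat\tau_b$ is negligible off the arcs. Also, for $\xi\in\Xi_Y$, the function $\hat\chi(\theta-\xi)$ is negligible off the arc centred at $V_a\xi$. Off the arcs we take $\xi=0$.

On an arc, split $[H]$ into intervals of length about $N^{1/2}$, on each of which $\beta P_a$ varies by $O(N^{-1/4})$. Split these into classes modulo $qr$. By (S2), up to negligible error, $e(-\theta P(a))\hat\tau_b(\theta)$ is the product of $\mathbb E_{t\le H}e(\beta P_a(t))$ and the complete mean of $(\lambda^{(V)}b)(a+Vt)\,e(\xi'P_a(t))$.

The increments of $P_a$ on $[H]$ agree up to factors $1+\mathrm{negl}$. So the first factor is $\mathbb E_{m\le|I|}e(\beta m)+\mathrm{negl}$. By the permutation property, the second factor vanishes unless $q$ is rough; if $q$ is not rough we again take $\xi=0$. If $q$ is rough, then $\xi'=V_a\xi$ for a unique rough $\xi$, and the second factor is $e(-\xi P(a))\mathcal G_b(\xi)$. This proves the first assertion.

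For the second, expand $b$ into $r$ characters. Hua's bound $O(p^{-\kappa/d})$ for complete sums of conductor $p^\kappa$ gives $|\mathcal G_b(\xi)|\le r^2q^{-1/(2d)}$. This bounds the contribution of the arcs with $q>Y$. ∎

Let $\tau^p$ be $\tau_b$ for $b(n)=1_{p\mid P'(n)}$. For tame $Z$, define
$$\mathcal P(g,g')=w^{-1/2}\langle|g|*\tau,|g'|*\tau\rangle+\sum_{p\le Z\text{ rough}}\langle|g|*\tau^p,|g'|*\tau^p\rangle.$$

The complete sum attached to $\tau^p$ is $O(1/p)$. It is $O(p^{-1}w^{-1/2})$ if the denominator of $\xi$ has a prime factor other than $p$. Lemma 4 and (4) therefore give
$$|\hat\tau|^2\ll|\hat\chi|^2+w^{-1},\qquad\sum_p|\hat\tau^p|^2\ll w^{-1}|\hat\chi|^2+w^{-2}.$$
By Plancherel's theorem,
$$\mathcal P(g,g)\ll w^{-1/2}\big(\|g\|_1^2/|I|+\|g\|_2^2/w\big).\tag{6}$$

### 4.2. The interaction of two phases

For a rough prime $p$, let $\Omega_p$ be the set of elements of $\mathbb F_p$ that are differences of two critical values of $P$ in $\overline{\mathbb F}_p$. Thus $|\Omega_p|\le d^2$. For rough squarefree $r$, let $\Omega_r$ be the set of integers that reduce into $\Omega_p$ for every $p\mid r$. Put $\tau^\circ(h)=\sum_m\tau(m)\tau(m+h)$ and $e_\xi(m)=e(\xi m)$.

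Let $g,g'$ be bounded by $\ell$ and supported on a common progression of step $V_a$ and length $2|I|$. Let $R,R'\in\mathcal V$ have rational coordinates with tame rough denominators. Let $\psi$ be a real polynomial of degree at most $k$. Put
$$B=\sum_me(\psi(m))\,(g*\tau_{e(R)})(m)\,\overline{(g'*\tau_{e(R')})(m)}.$$

**Lemma 5.** *For every tame $Y_0$ there are tame $Y$ and $Z$ for which the following hold.*

*(a) If $R=R'=0$, then $B=B^0+O(\mathcal P(g,g')+|I|/Y_0)$, where*
$$B^0=\sum_{\xi\in\Xi_Y}|\mathcal G(\xi)|^2\sum_me(\psi(m))\,((ge_\xi)*\chi)(m)\,\overline{((g'e_\xi)*\chi)(m)}.$$

*(b) If $r$ is the product of the primes dividing the denominator of $R$, then*
$$B\ll\mathcal P(g,g')+|I|/Y_0+\sum_{x-x'\in\Omega_r}|g(x)g'(x')|\,\tau^\circ(x-x').$$

*Proof. Step 1: the structure of $\psi$.* All relevant $m$ lie in a progression $I^*$ of step $V_a$ and length $O(|I|)$. Choose $Y$ large. By Lemma 4, up to $O(|I|/Y_0)$, the sum $B$ equals
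$$\sum_{\xi,\xi'\in\Xi_Y}\mathcal G_{e(R)}(\xi)\overline{\mathcal G_{e(R')}(\xi')}\sum_{x,x'}\frac{g(x)\overline{g'(x')}e(\xi x-\xi'x')}{|I|^2}\sum_{m\in(x+I)\cap(x'+I)}e\big(\psi(m)-(\xi-\xi')m\big).\tag{7}$$
In case (a), the terms with $\xi=\xi'$ form $B^0$. If all the innermost sums are at most $Y^{-5}|I|$ in modulus, then both (7) and $B^0$ are $O(\ell^2|I|/Y)$, and we are done.

Otherwise, Weyl's inequality shows that $\psi(m_0+V_at)$ is major at scale $|I|$, where $m_0\in I^*$. Split its rational part into a part whose denominator divides $V$ and a part with rough denominator. Since $V_a$ is invertible modulo rough integers, the second part can be written as a polynomial $\psi_1$ in $m$. This polynomial has tame rough denominator, and we may take $\psi_1(0)=0$.

On $I^*$, the function $\zeta=e(\psi-\psi_1)$ changes negligibly under shifts by tame multiples of $V^3$. Averaging over such shifts gives
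$$\sum_{m\in J}\zeta(m)b(m)=(\mathbb Eb)\sum_{m\in J}\zeta(m)+|I|\,\mathrm{negl}\tag{8}$$
for every progression $J\subset I^*$ of step $V_a$ and every $1$-bounded $b$ of tame rough period. Choose $Z$ larger than the bounds for the denominators of $\psi_1$, $R$ and $R'$.

*Step 2: cancellation from one prime.* We claim that, for any tame $Y_1$,
$$B\ll\mathcal P(g,g')+|I|/Y_1\tag{9}$$
whenever there is a prime $p$ satisfying one of the following conditions.

* (α) $R=R'=0$, and $p$ divides the denominator of $\psi_1$.
* (β) $p\mid r$, and $x-x'\notin\Omega_p$ whenever $g(x)g'(x')\ne0$.

Let $p^\kappa$ be the largest power of $p$ occurring in the denominators of $R$, $R'$ and $\psi_1$. By partial fractions, write $R=R_p+R_*$, where $R_p$ has $p$-power denominator and $R_*$ has denominator prime to $p$. Similarly write $R'=R_p'+R_*'$ and $\psi_1=\psi_p+\psi_*$.

The form $\mathcal P$ is additive over disjoint supports, and $Y_1$ is arbitrary. So we may assume that $g$ and $g'$ are supported on classes $x_0$ and $x_0'$ modulo $p^\kappa$. Put $h=x_0-x_0'$.

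Split the two variables in the cell into classes $u,v$ modulo $p^\kappa$. A pair contributes only if
$$P(v)\equiv P(u)+h\pmod{p^\kappa},\qquad\lambda_p(u)\lambda_p(v)\ne0.$$
The pairs with $P'(u)\equiv P'(v)\equiv0\pmod p$ contribute at most $\langle|g|*\tau^p,|g'|*\tau^p\rangle$. Let $\mathcal C$ be the set of remaining pairs, which we may assume is non-empty. Their contribution is $\sum_{\mathcal C}e(\Phi(u,v))B_{u,v}$, where
$$\Phi(u,v)=R_p(u)-R_p'(v)+\psi_p(x_0+P(u)),$$
$$B_{u,v}=\sum_m\zeta(m)e(\psi_*(m))\,(g*\tau_{b_u})(m)\,\overline{(g'*\tau_{b_v'})(m)},$$
with $b_u=e(R_*)1_{u+p^\kappa\mathbb Z}$ and $b_v'=e(R_*')1_{v+p^\kappa\mathbb Z}$.

We show that $B_{u,v}$ is nearly independent of $(u,v)\in\mathcal C$. Expand it as in (7), with a larger tame value of $Y$. By (8), the terms are negligible unless $\xi$ and $\xi'$ have the same $p$-part $\xi_p$. The pair $(u,v)$ enters only through the local factor at $p$ of $\mathcal G_{b_u}(\xi)\overline{\mathcal G_{b'_v}(\xi')}$.

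If $p^\kappa\xi_p\ne0$, this factor vanishes by Hensel's lemma, since one of $P'(u),P'(v)$ is a unit. Otherwise it equals $p^{-2\kappa}\lambda_p(u)\lambda_p(v)e(-\xi_ph)$, which is constant on $\mathcal C$. Hence the $B_{u,v}$ agree to within $|I|/(Y_1p^{2\kappa})$.

Also $\sum|B_{u,v}|\le\langle|g|*\tau,|g'|*\tau\rangle$. So (9) will follow from
$$\mathbb E_{\mathcal C}\,e(\Phi)\ll p^{-1/2}.\tag{10}$$

To prove (10), replace $P(v)$ by $P(u)+h$ in $\Phi$. On $\mathcal C$ this expresses $\Phi$, modulo $1$, as a combination of the polynomials $u^iv^{i'}P(u)^j$ with $0\le i,i'<d$. These form a basis of the coordinate ring of the curve $P(v)=P(u)+h$ over $\overline{\mathbb F}_p$. The curve is reduced, because $u^d-v^d$ is squarefree.

In case (α), only terms with $i=i'=0$ occur, and one of them with $j\ge1$ has a non-integer coefficient. In case (β), the coefficients with $i\ge1$ are those of $R_p$, and one of them is not an integer. Thus in both cases
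$$\Phi=\text{const}+\Phi_0/p^{\kappa'},\qquad1\le\kappa'\le\kappa,$$
where $\Phi_0$ is an integer polynomial whose reduction is non-constant in the coordinate ring.

In fact $\Phi_0$ is non-constant on every geometric component. In case (α) it is a non-constant polynomial in $u$, and $u$ is non-constant on every component. In case (β) we have $h\notin\Omega_p$, so the projective closure of the curve is smooth and hence irreducible.

The reduction of $\mathcal C$ modulo $p$ consists of smooth points, omits only $O(1)$ rational points of the curve, and has fibres of equal size. A smooth rational point lies on a unique geometric component, which is then defined over $\mathbb F_p$. By Weil's bound, the reduction therefore has $\gg p$ points.

If $\kappa'=1$, then (10) follows from Bombieri's bound $O(\sqrt p)$ for additive character sums along curves [Bom]. That bound applies because $\Phi_0$ is non-constant on each component and has bounded degree, while $p$ is large.

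If $\kappa'\ge2$, sum first over the lifts from modulus $p^{\kappa'-1}$ to modulus $p^{\kappa'}$. This sum vanishes except over the points where the differential of $\Phi_0$ along the curve vanishes modulo $p$. A non-constant function of degree less than $p$ is separable, so there are $O(1)$ such points. This proves (10), and with it (9).

*Step 3: conclusion.* Consider (a). If $\psi_1$ has integer coefficients, then (8) removes the terms with $\xi\ne\xi'$ from (7), so $B=B^0+O(|I|/Y_0)$.

Otherwise (9) bounds $B$, and it remains to bound $B^0$. Let $B_\zeta$ and $B_\zeta^0$ denote the same sums with $\zeta$ in place of $e(\psi)$. By (8) and the preceding case,
$$B^0=(\mathbb Ee(\psi_1))B_\zeta^0+|I|\,\mathrm{negl}=(\mathbb Ee(\psi_1))B_\zeta+O(|I|/Y_0).$$
Here $\mathbb Ee(\psi_1)\ll w^{-1/2}$, as in (4), and $|B_\zeta|\le\langle|g|*\tau,|g'|*\tau\rangle$. This proves (a).

For (b), split $g$ and $g'$ into classes modulo $r$. Apply (9), with $Y_1=r^2Y_0$, to each pair of classes whose difference is not in $\Omega_r$. Bound the other pairs by the triangle inequality. ∎

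### 4.3. Proof of Proposition 3

Let $|F|\le1$. We first work in one cell, with a family $(R_i,\phi_i)$ of tame size. In case (a), take all $R_i=0$. In case (b), take $\nu=\delta_0$, and let each $R_i$ have a tame rough denominator whose distinct prime factors have product $r_i\ge z$. Put
$$S_C(x)=\max_i\Big|\sum_m(\tau_{e(R_i)}*\nu)(m-x)\,e(\phi_i(m))F(m)\Big|.$$
Note that $S_C\le\ell$.

Let $\rho\le t\le\ell$. In a progression of step $V_a$ and length $|I|$, let $E$ be the set where $S_C>t$, and write $|E|=\alpha|I|$. We claim that
$$\alpha\ll t^{-2}/z.\tag{11}$$

Partition $E$ into sets $E_i$ according to a maximising index. There are functions $g_i$ with $|g_i|=1_{E_i}$ such that
$$D=\sum_ie(\phi_i)\,(g_i*\nu*\tau_{e(R_i)})$$
satisfies $\sum DF\ge t|E|$. Since $D$ is supported on $O(|I|)$ points, $t^2\alpha^2\ll\|D\|_2^2/|I|$.

Expand $\|D\|_2^2$ and apply Lemma 5 to each pair $(i,i')$, with $g=g_i*\nu$, $g'=g_{i'}*\nu$ and $\psi=\phi_i-\phi_{i'}$. Choose $Y_0$ so that the errors $|I|/Y_0$ total at most $\ell^{-10}|I|$. By (6), applied to $1_E*|\nu|$, the terms $\mathcal P$ total
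$$O\big(\ell^{1/10}w^{-1/2}(\alpha^2+\alpha/w)|I|\big).$$

In case (a), we have $(\nu e_\xi)*\chi=\hat\nu(\xi)\chi$ up to negligible error in $\ell^1$. Up to $|I|\,\mathrm{negl}$, the terms $B^0$ therefore total
$$\sum_{\xi\in\Xi_Y}|\mathcal G(\xi)\hat\nu(\xi)|^2\sum_m\Big|\sum_i\sum_{x\in E_i}g_i(x)e(\phi_i(m))\chi(m-x)e(\xi x)\Big|^2.$$
The frequencies $V_a\xi$ are $Y^{-2}$-separated. For each fixed $m$, apply the large sieve inequality in $x$. The total is
$$\ll z^{-1}|I|\sum_m\sum_{x\in E}\chi(m-x)^2=|E|/z.$$

In case (b), the last terms in Lemma 5(b) total at most $\sum_i|E_i|\,\tau^\circ(\Omega_{r_i})$. For given $n$, the condition $P(n')-P(n)\in\Omega_p$ confines $n'$ to $O(1)$ classes modulo $p$. So (S2) gives
$$\tau^\circ(\Omega_{r_i})\ll\prod_{p\mid r_i}\frac{O(1)}p\ll\max(z^{-1},w^{-2})=z^{-1}.$$

In both cases,
$$t^2\alpha^2\ll\alpha/z+\ell^{-0.395}(\alpha^2+\alpha/w)+\ell^{-10}.$$
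Since $t^2\ge\ell^{-0.2}$ and $z\le\ell^{4/3}$, this implies (11). Cover $[L]$ by $O(L/|I|)$ progressions and integrate in $t$. We obtain
$$\sum_{x\in[L]}(S_C(x)-\rho)_+\ll L/(\rho z).\tag{12}$$

Now consider the $x\in[L]$ at which the supremum in Proposition 3, formed with $F$, exceeds $3\rho$. By Proposition 2, after deleting at most $\ell^{-3}L$ of them, we may restrict $\phi$ to a list of $M$ polynomials. This changes the relevant values by $O(\ell^{-4})$.

On each cell, $e(R)$ is a unimodular constant times $e(\tilde R)$, up to negligible error, where $\tilde R$ is the part of $R_0$ with rough denominator. There are tamely many functions $e(\tilde R)$, and in case (a) we may take $\tilde R=0$. By (5), the remaining $x$ satisfy $\sum_C\varpi_CS_C(x)\ge2\rho$, and hence $\sum_C\varpi_C(S_C(x)-\rho)_+\ge\rho$.

By (12), there are $O(\rho^{-2}L/z)$ such $x$. Transference completes the proof. ∎

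## 5. Passing between scales

Put $\mathcal S_N=\sup_{\Theta\text{ phase}}|\mathbb E_{n\le N}\Lambda(n)e(\Theta(n))T^{P(n)}f|$.

**Proposition 6.** $\ \|\limsup_N\mathcal S_N\|_2\le2\limsup_N\|\mathcal S_N\|_2$.

Let $\alpha_{N,q}$ be the distribution of $q\lfloor c_P(Nt)^d/q\rfloor$ for $t$ uniform in $[0,1]$. Put $\mathcal T_{N,q}=\sum_h\alpha_{N,q}(h)T^h$. The kernel $\alpha_{N,q}$ is non-increasing on $q\mathbb Z_{\ge0}$. So $\mathcal T_{N,q}$ is dominated by the ergodic maximal operator $\mathcal M_q$ of $T^q$, whose norm on $L^2$ is at most $2$. Monotonicity also gives
$$\|\alpha_{N,q}*\delta_h-\alpha_{N,q}\|_1\ll|h|^{1/d}/N\qquad(q\mid h).\tag{13}$$

Let $N_j=2^{4^j}$. For large $j$, take
$$\ell=4^j,\qquad N'=N_j,\qquad N_{j+1}\le N<N_{j+2}.$$
Thus $N'\le N^{1/4}$, and Section 4 applies at both scales $N$ and $N'$. Let $\pi_V$ be the uniform probability measure on $V^2\mathbb Z\cap[0,N^{d-1/2}]$, and define $\pi_V'$ in the same way with $N'$.

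**Lemma 7.** *Let $V$ be admissible, let $R\in\mathfrak M_N$ with $r(R)\mid V$, and let $\|\nu\|_1\le2$. Then*
$$|\mathsf A_N^{\pi_V*\nu}(R,\phi)f|\le\mathcal T_{N,V^2}\Big(\sup_{\phi'}|\mathsf A_{N'}^\nu(R_0,\phi')f|\Big)+\mathrm{negl}.$$

*Proof.* Apart from a negligible proportion, split $[N]$ into intervals $J$ of length $N'$, with left endpoints $n_J$. On $J$ we have $e(R)=c_Je(R_0)+\mathrm{negl}$, where $|c_J|=1$. Put $h_J=V^2\lfloor c_Pn_J^d/V^2\rfloor$.

Suppose that $n\in J$ and $n'\in[N']$ are congruent modulo $V^2$. Then $P(n)-h_J-P(n')$ is a multiple of $V^2$ of size $O(N^{d-3/4})$. A shift by this amount changes $\pi_V$ negligibly in $\ell^1$. By (S2), each class modulo $V^2$ has the same $\lambda$-mass in $J$ as in $[N']$, up to a factor $1+\mathrm{negl}$. Hence, in $\ell^1$,
$$\mathsf k_{N,R}*\pi_V=(\mathbb E_Jc_J\delta_{h_J}*\pi_V)*\mathsf k_{N',R_0}+\mathrm{negl}.$$

The same shift bound and (13) give
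$$\mathbb E_J\delta_{h_J}*\pi_V=\alpha_{N,V^2}*\pi_V+\mathrm{negl}=\alpha_{N,V^2}+\mathrm{negl}.$$
Convolve the first identity with $\nu$ and apply the triangle inequality, noting that a shift of $\phi$ again has degree at most $k$. ∎

*Proof of Proposition 6.* Put $z=\ell^{1.03}$ and $\rho=\ell^{-0.005}$. For integers $0\le i\le z/w=\ell^{0.04}$, let $V_i$ be the admissible modulus built from the primes in $[1,w]\cup(iw,(i+1)w]$. The moduli $V_{ii'}=\operatorname{lcm}(V_i,V_{i'})$ are also admissible. Define
$$\nu_i=\delta_0-\pi_{V_i}-\sum_{i'}(\pi_{V_{ii'}}-\pi_{V_i}),\qquad\|\nu_i\|_1\ll\ell^{0.04}.$$

If $\xi$ has denominator $q\le N^{1/10}$, then $\hat\pi_V(\xi)=1_{q\mid V^2}+\mathrm{negl}$. Suppose $q$ is coprime to $V_i$. Then $\hat\nu_i(\xi)$ is negligibly close to $0$ or $1$, and it is negligible if $q=1$ or if $q$ is a prime at most $z$. By (4), $\nu_i$ satisfies the hypotheses of Proposition 3(a) for $V_i$.

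Let $R\in\mathfrak M_N$. Since $z<w^2$, either the primes above $w$ that divide $r(R)$ have product at least $z$, or $r(R)\mid V_i$ for some $i$. In the second case take $i=0$ if possible.

Apply (3), Proposition 3(b) for $V_0$, and Proposition 3(a) for each $V_i$. To keep the union over $i$ small, we separate the case $i=0$ from the cases $i\ge1$.

*The exceptional sets.* Proposition 3(a) for $V_0$, Proposition 3(b) and (3) together produce a set of measure $O(\rho^{-2}/z)=O(\ell^{-1.02})$.

For $i\ge1$ we use more blocks. Put $z_*=\ell^{1.07}$. Define $V_{i'}$ and $V_{ii'}$ as above for $0\le i'\le z_*/w=\ell^{0.08}$, and let the sum defining $\nu_i$ run over this longer range. The verification above then holds with $z_*$ in place of $z$, except that now $\|\nu_i\|_1\ll\ell^{0.08}$.

Proposition 3(a) remains valid with this norm. Apart from the requirement $\|\nu\|_1\le\ell/2$, the norm entered its proof only through the factor $\|\nu\|_1^2w^{-1/2}$. This factor is now $O(\ell^{-0.335})$, which is $o(\rho^2)$, and $\ell^{-0.335}/w\le1/z_*$. So the exceptional sets for $1\le i\le\ell^{0.04}$ have total measure $O(\ell^{0.04}\rho^{-2}/z_*)=O(\ell^{-1.02})$.

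Thus, outside a set of measure $O(\ell^{-1.02})$, every pair $(R,\phi)$ either has $|\mathsf A_N(R,\phi)f|\le3\rho$, or has $r(R)\mid V_i$ and
$$\mathsf A_N(R,\phi)f=\mathsf A_N^{\pi_{V_i}}(R,\phi)f+\sum_{i'}\mathsf A_N^{\pi_{V_{ii'}}-\pi_{V_i}}(R,\phi)f+O(\rho).\tag{14}$$

*The smaller scale.* With suprema over all $\phi$ and the indicated $R\in\mathfrak M_{N'}$, put
$$F_*=\sup_{r(R)\nmid V_0}|\mathsf A_{N'}(R,\phi)f|,\qquad F_i=\sup_{r(R)\mid V_i}|\mathsf A_{N'}^{\delta_0-\pi_{V_i}'}(R,\phi)f|.$$
These functions are $O(1)$. Apply Proposition 3 at scale $N'$, with $w$ and $\ell^{-1/10}$ in place of $z$ and $\rho$. Its hypotheses hold by (4), and it gives
$$\|F_*\|_2+\|F_i\|_2\ll\ell^{-1/10}.$$

For $F_i$ we need slightly more. Here $\|\nu\|_1\le2$, so the factor $\|\nu\|_1^2w^{-1/2}$ is $O(\ell^{-0.495})$. The proof of Proposition 3(a) therefore works unchanged at the threshold $\ell^{-1/5}$, whose square is $\ell^{-0.4}$. It gives $\mu(F_i>3\ell^{-1/5})\ll\ell^{-0.59}$, and hence
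$$\|F_i\|_2\ll\ell^{-1/5}.$$

The measure $\pi_{V_i}'$ is equidistributed on $V_i^2\mathbb Z/V_{ii'}^2\mathbb Z$ up to negligible error, and its support is much shorter than that of $\pi_{V_{ii'}}$. So, in $\ell^1$,
$$\pi_{V_{ii'}}-\pi_{V_i}=\pi_{V_{ii'}}*(\delta_0-\pi_{V_i}')+\mathrm{negl}.$$
Apply Lemma 7 to each term of (14), and write $q_j=V_0^2$. Outside the exceptional set,
$$\sup_{R,\phi}|\mathsf A_N(R,\phi)f|\le\mathcal T_{N,q_j}\Big(\sup_{R,\phi}|\mathsf A_{N'}(R,\phi)f|\Big)+\sum_i\mathcal M_{V_i^2}F_*+\sum_{i,i'}\mathcal M_{V_{ii'}^2}F_i+O(\rho).$$
The two sums do not depend on $N$. Their $L^2$ norms are $O(\ell^{0.04-0.1})$ and $O(\ell^{0.12-0.2})$.

Choose a set $\mathcal N_j\subset[N_{j+1},N_{j+2})$ of $O(\ell^{1.01})$ integers that contains $N_{j+1}$ and approximates every point of this interval within a factor $1+\ell^{-0.01}$. The union of the exceptional sets for $N\in\mathcal N_j$ has measure $O(\ell^{-0.01})$. Use (2) to replace $\lambda$ by $\Lambda$. We obtain functions $E_j\ge0$ such that
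$$\mathcal S_N\le\mathcal T_{N,q_j}\mathcal S_{N_j}+E_j\quad(N\in\mathcal N_j),\qquad\|E_j\|_2\ll4^{-j/200}.\tag{15}$$

*Iteration.* For $m\le j$ we have $q_m\mid q_j$, and $q_j=N_j^{o(1)}$. By (13), $\alpha_{N_j,q_m}$ is equidistributed on $q_m\mathbb Z/q_j\mathbb Z$ with error $O(N_j^{-1/2})$. Its support has length $O(N_j^d)$. A second application of (13) gives
$$\|\alpha_{N,q_j}*\alpha_{N_j,q_m}-\alpha_{N,q_m}\|_1\ll N_j^{-1/2}\qquad(N\in\mathcal N_j).$$

Since $\mathcal S_N\ll1$, we may assume $E_j\ll1$. Fix a large $j_0$. Since $N_j\in\mathcal N_{j-1}$, induction on $j\ge j_0$ in (15) gives, for $N\in\mathcal N_j$,
$$\mathcal S_N\le\mathcal T_{N,q_{j_0}}\mathcal S_{N_{j_0}}+\sum_{m=j_0}^{j-1}\mathcal T_{N,q_{m+1}}E_m+E_j+O\Big(\sum_{m=j_0}^jmN_m^{-1/2}\Big).$$
By the prime number theorem (trivially if $\Lambda=1$), $\limsup\mathcal S_N$ is unchanged when $N$ is restricted to $\bigcup_j\mathcal N_j$. Bounding each $\mathcal T$ by its maximal operator, we conclude that
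$$\|\limsup_N\mathcal S_N\|_2\le2\|\mathcal S_{N_{j_0}}\|_2+O(4^{-j_0/200}).$$
Let $j_0\to\infty$. ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* The maximal operator $\sup_N\mathbb E_{n\in\mathbb D\cap[N]}|T^{P(n)}f|$ is bounded on $L^{1+\varepsilon}$ [Bou, Na], and it dominates every $|W_N(\Theta,\cdot)|$. So each conclusion defines a closed subspace of $L^{1+\varepsilon}$, and we may assume $|f|\le1$. Uniformly over $1$-bounded sequences, the average over $\mathbb D\cap[N]$ differs by $o(1)$ from the $\Lambda$-weighted average over $[N]$.

*Part (2).* First let $\mathbb D=\mathbb N$, and put $t=d(k+1)$. Then
$$\int\mathcal S_N^{2^t}\,d\mu\ll\int\|f(T^{P(n)}\omega)\|_{U^t[N]}^{2^t}\,d\mu(\omega).$$
Up to a bounded factor, the right side is the integral of a multiple ergodic average over a Følner sequence in $\mathbb Z^{t+1}$. Its iterates $P(n+\epsilon\cdot h)$, for $\epsilon\in\{0,1\}^t$, are non-constant and have non-constant differences. By Leibman's theorem [L2], a factor $\mathcal Z_s$ with $s=s(P,k)$ is characteristic for this average. Thus $\|\mathcal S_N\|_2\to0$ if $\mathbb E(f\mid\mathcal Z_s)=0$.

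For the primes, fix $\ell$. The periodic weight $\lambda$ is a finite combination of linear phases. The preceding case and (2) give $\limsup_N\|\mathcal S_N\|_2\ll\ell^{-10}$, and $\ell$ is arbitrary. In both cases, Proposition 6 gives $\mathcal S_N\to0$ almost everywhere.

*Part (1).* It suffices to treat each degree bound separately. By part (2), we may assume that $f$ is $\mathcal Z_s$-measurable. This factor is an inverse limit of nilsystems [HK], so we may further assume that $f$ is a continuous function on a nilfactor. Then $e(\Theta(n))f(T^{P(n)}\omega)$ is a polynomial nilsequence for every $\Theta$. Its averages converge along $\mathbb N$ by [L1], and along the primes by the work of Green and Tao, in the form given in [Ei].

*Part (3).* Take $k\ge\deg Q$ and write $Q=R+\phi\circ P$, with $R$ and $\phi$ rational. Fix a large $\ell$ and let $N\to\infty$. Call $\theta$ *nearly rational* if it is within $C_\ell/N$ of a rational of denominator at most $C_\ell$, where $C_\ell$ is sufficiently large.

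Suppose that for each $x\in E\subset[L]$ there is a $\theta_x$, not nearly rational, with
$$|\mathsf A_N(\theta_xR,\theta_x\phi(\cdot-x))F(x)|\ge\ell^{-3}.$$
We claim that $|E|\ll\ell^{-3}L$. If $R\ne0$, then $\theta_xR\notin\mathfrak M_N$, and the claim follows from Proposition 2.

If $R=0$, then $\phi(m)=a_jm^j+a_{j-1}m^{j-1}+\cdots$ with $j\ge2$ and $a_j\ne0$. Suppose that $x,x'$ are in the same class of Proposition 2 and that $0<|x-x'|\le\ell^3M$. Recentre the polynomials at $x$ and compare their top two coefficients. Both
$$a_j(\theta_x-\theta_{x'})\qquad\text{and}\qquad a_{j-1}(\theta_x-\theta_{x'})-ja_j(x-x')\theta_{x'}$$
are within $O(1/L)$ of integers. This makes $\theta_{x'}$ nearly rational, which is a contradiction. So each of the at most $M$ classes is $\ell^3M$-separated, and the claim follows.

Let $B_N$ be the set of $\omega$ such that $|W_N(\theta Q,\omega)|>3\ell^{-3}$ for some $\theta$ that is not nearly rational. Averaging the claim along orbits and using (2), we get $\mu(B_N)\ll\ell^{-3}$ for large $N$.

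A fixed irrational number is not nearly rational once $N$ is large. So if $|\lim_NW_N(\theta Q,\omega)|>3\ell^{-3}$ for some irrational $\theta$, then $\omega\in\liminf B_N$. This set has measure $O(\ell^{-3})$. Let $\ell\to\infty$. ∎

*Proof of Theorem A.* Apply Theorem B(1) to $f=1_A$. The phase $\Theta=0$ gives the density. When the density is positive, dividing by it shows that $c_{Q,\omega}(\theta)$ exists for every $\theta$.

If $\theta-\theta'$ is irrational, the sequences $e(\theta Q(n))$ and $e(\theta'Q(n))$ are asymptotically orthogonal on $\mathbb D$. By Bessel's inequality, $c_{Q,\omega}$ is therefore supported on countably many cosets of $\mathbb Q/\mathbb Z$. By Fubini's theorem and dominated convergence,
$$\mathbb E_{j\le N}|\hat\sigma(Q(n_j))|^2\longrightarrow\iint c_{Q,\omega}(a-b)\,d\sigma(a)\,d\bar\sigma(b).$$
Since $c_{Q,\omega}$ has countable support, only pairs of atoms contribute. This proves (1).

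For the remaining assertions, take $f=1_A-\mu(A)$. We must show that $W_N(\theta Q,\omega)\to0$. If $T$ is weakly mixing, its Host–Kra factors are trivial, and Theorem B(2) applies.

Now let $T$ be totally ergodic. The spectral measure of $f$ gives no mass to the rationals. For rational $\theta$ and irrational $\xi$, the sequence $e(\theta Q(n)+\xi P(n))$ has mean zero on $\mathbb D$. By the spectral theorem, $W_N(\theta Q,\cdot)\to0$ in $L^2$ for each rational $\theta$, and hence almost everywhere by Theorem B(1). The case $\theta=0$ identifies the density.

If $Q\notin\mathbb QP+\mathbb Q$, Theorem B(3) handles all irrational $\theta$ at once. There are only countably many $Q$ and countably many rational $\theta$, so one null set suffices. ∎
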